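\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sx}{\mathsf{x}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Critical points of Laurent polynomial mirrors]{Counting critical points of Laurent polynomial mirrors\\ for cominuscule homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laurent polynomial mirror $f_X$ of a cominuscule homogeneous space $X$ often has too few critical points to recover the quantum cohomology of $X$. We determine exactly when it has enough: this happens for projective spaces, for the Grassmannians $\Gr(k,p)$ with $p$ prime, for the isotropic Grassmannians $\LG(N-1,2N-2)$ and $\OG(N+1,2N+2)$ with $N$ a power of two, and for no other $X$. We then measure the failure. For fixed $k$ and $n\to\infty$, we prove that the number of critical points for $\Gr(k,n)$ is asymptotic to $\binom nk$ times an explicit Euler product over the primes dividing $n$. For even $n$, at most a proportion $O(k^{-1/2})$ of the expected critical points is present, uniformly in $k\le n/2$. The results for Grassmannians also hold for the Eguchi--Hori--Xiong mirror. The proofs express membership of the Lusztig torus through generalized minors, which at the critical points become minors of a discrete Fourier matrix.
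\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X=G/P$ be a cominuscule homogeneous space. Thus $X$ is a Grassmannian, a quadric, a Lagrangian Grassmannian, a maximal orthogonal Grassmannian, the Cayley plane or the Freudenthal variety. Fix a nonzero value $q$ of the quantum parameter. The small quantum cohomology $qH^*(X)_q$ is then a semisimple algebra whose dimension is the Euler characteristic $\chi(X)$ \cite{CMP}. Rietsch \cite{R08} realized this algebra as the Jacobi ring of a regular function $W_q$ on an affine variety $Z_q$ attached to the Langlands dual group. In particular, $W_q$ has exactly $\chi(X)$ critical points, all nondegenerate.

In practice one often works with a Laurent polynomial instead. The oldest example is the mirror of Eguchi, Hori and Xiong \cite{EHX} for Grassmannians. For an arbitrary cominuscule space, Spacek \cite{Sp} computed the restriction $f_X$ of $W_q$ to the dense torus $Z_q^\circ\subset Z_q$ given by Lusztig's factorization coordinates. We call a critical point of $W_q$ \emph{visible} if it lies in $Z_q^\circ$ and \emph{hidden} otherwise, and we write
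\[
\nu(X)=\#\{\text{critical points of } f_X\}\le\chi(X).
\]
Restriction gives a surjection $qH^*(X)_q\to\Jac(f_X)$, which is an isomorphism precisely when $\nu(X)=\chi(X)$. For Grassmannians, $\nu(X)$ is also the number of critical points of the Eguchi--Hori--Xiong mirror; see Appendix \ref{app:EHX}.

It has long been known that critical points can be hidden, the first example being $\Gr(2,4)$ \cite{R06,NNU}. Quadrics were treated by Pech, Rietsch and Williams \cite{PRW}. The closest earlier result to ours is due to Castronovo \cite{Cas}. He showed that for Grassmannians the question is governed by the vanishing of rectangular Schur polynomials at roots of unity, and that nothing is hidden for $\Gr(k,p)$ with $p$ prime. Recently, Chen and Kalashnikov \cite{CK} showed how to recover the hidden critical points from a deformation of the Laurent polynomial. These works leave open two basic questions: for which $X$ does the Laurent polynomial already give the whole quantum cohomology, and how many critical points does it have otherwise? We answer the first question for every cominuscule space. We answer the second asymptotically for Grassmannians of any fixed rank.

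Both answers are arithmetic, as some examples will show. Put $\zeta=e^{2\pi i/n}$. The critical points of $W_q$ for $\Gr(k,n)$ are indexed by the $k$-element subsets $Y\subset\Z/n$, and $Y$ is visible exactly when no Schur polynomial of a rectangle inside the $k\times(n-k)$ box vanishes at $(\zeta^y)_{y\in Y}$. For $k=2$ the relevant polynomials are
\[
s_{(t)}(x_1,x_2)=\frac{x_1^{t+1}-x_2^{t+1}}{x_1-x_2},\qquad 1\le t\le n-2,
\]
so the condition is that $x_1/x_2$ has order $n$. For $\Gr(2,4)$ this removes $\{0,2\}$ and $\{1,3\}$, the two points at which the hyperplane class $x_1+x_2$ vanishes. For $\Gr(2,9)$ the hyperplane class vanishes nowhere, and still only $27$ of the $36$ points are visible.

The general form of this obstruction is that too many elements of $Y$ are congruent modulo a prime. We call $Y$ \emph{balanced} if, for every prime $p$ dividing $n$, no residue class modulo $p$ contains more than $\lceil k/2\rceil$ elements of $Y$. The probability that $k$ independent uniform residues modulo $p$ satisfy this condition is
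\begin{equation}\label{eq:beta}
\beta_k(p)=1-\frac1{p^{k-1}}\sum_{j>\lceil k/2\rceil}\binom kj(p-1)^{k-j}.
\end{equation}
For instance, $\beta_2(p)=1-p^{-1}$ and $\beta_3(p)=1-p^{-2}$, while $\beta_4(2)=3/8$ and $\beta_4(3)=2/3$. Visible sets are always balanced. The converse fails: $\{0,1,4,5\}\subset\Z/8$ is balanced, but its roots of unity sum to zero. We will show that such exceptions have density zero.

We can now state our main result.

\begin{thm}\label{thm:main}
Let $X$ be a cominuscule homogeneous space and let $q\in\C^*$.
\begin{enumerate}
\item The map $qH^*(X)_q\to\Jac(f_X)$ is an isomorphism if and only if $X$ is a projective space, a Grassmannian $\Gr(k,p)$ with $p$ prime, or one of
\[
\LG(N-1,2N-2),\qquad \OG(N+1,2N+2)
\]
with $N$ a power of two.

\item For fixed $k\ge2$ and every $\varepsilon>0$,
\[
\frac{\nu(\Gr(k,n))}{\binom nk}=\prod_{p\mid n}\beta_k(p)+O_{k,\varepsilon}\bigl(n^{-1/2+\varepsilon}\bigr)\qquad\text{as } n\to\infty .
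\]

\item With $\varphi(n)=n\prod_{p\mid n}(1-p^{-1})$ and $J_2(n)=n^2\prod_{p\mid n}(1-p^{-2})$, we have
\[
\nu(\Gr(2,n))=\tfrac12\,n\,\varphi(n)\qquad\text{and}\qquad \nu(\Gr(3,n))=\tfrac16\,n\,\bigl(J_2(n)-3\varphi(n)\bigr).
\]

\item If $n$ is even and $2\le k\le n/2$, then
\[
\nu(\Gr(k,n))\le 2\binom{n/2}{\lfloor k/2\rfloor}\binom{n/2}{\lceil k/2\rceil}.
\]
If $N\ge3$ is odd and $X$ is $\LG(N-1,2N-2)$ or $\OG(N+1,2N+2)$, then
\[
\frac{\nu(X)}{\chi(X)}\le 2^{1-N}\binom{N}{(N-1)/2}.
\]
Hence $\nu(X)/\chi(X)$ is $O(k^{-1/2})$ in the first case and $O(N^{-1/2})$ in the second, with absolute constants.

\item We have $\nu(X)=d$ for the quadric of dimension $d\ge3$, $\nu(X)=24$ for the Cayley plane, and $\nu(X)=54$ for the Freudenthal variety.
\end{enumerate}
\end{thm}

The proof starts from the fact that $Z_q^\circ$ is the locus where certain generalized minors do not vanish. In the three classical families of Grassmannians, the critical points are essentially Toeplitz matrices, and these minors become minors of a discrete Fourier matrix whose columns form two intervals. Part (i) follows from a prime power version of Chebotar\"ev's theorem together with explicit examples of vanishing.

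The main difficulty lies in part (ii). There are about $kn$ minors to control, and a single linear congruence modulo $n$ already holds with probability $1/n$. It is therefore not enough to show that the vanishing of each minor forces a congruence. We use Mann's theorem on vanishing sums of roots of unity to obtain several congruences from one minor, and then eliminate the distance between the two intervals. What remains is a list of quadratic congruences that does not depend on $n$ or on the minor. Away from their solutions, a vanishing minor gives a polynomial identity, and this identity forces $Y$ to be unbalanced.

\begin{rem}
Since $1-\beta_k(p)=O_k(p^{-\lceil k/2\rceil})$, the product in Theorem \ref{thm:main}(ii) is bounded below by a positive constant for each fixed $k\ge3$. For $k=2$ it can be arbitrarily small. The error term in (ii) is not uniform in $k$. When $k$ grows with $n$ we prove the upper bound in (iv), but no asymptotic formula.
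\end{rem}

\begin{rem}
Nishinou, Nohara and Ueda \cite{NNU} identified the Eguchi--Hori--Xiong mirror with the disk potential of the Gelfand--Cetlin torus. Thus $\nu(\Gr(k,n))$ counts the rank one local systems on the monotone Gelfand--Cetlin torus that have nonzero Floer cohomology; compare \cite{Cas}. For $2\le k\le n-2$, part (i) shows that there are $\binom nk$ of them only in the prime case treated there.
\end{rem}

The article is organized as follows. Section \ref{sec:prelims} recalls the two mirror models and the facts about Schur polynomials and roots of unity that we use. Section \ref{sec:minors} reduces visibility to the non-vanishing of Fourier minors. Section \ref{sec:vanishing} gives explicit vanishing and non-vanishing results, and Section \ref{sec:mann} proves that almost all balanced sets are visible. These are combined in Section \ref{sec:proof}. Appendix \ref{app:exc} deals with quadrics and the two exceptional spaces, and Appendix \ref{app:EHX} with the Eguchi--Hori--Xiong mirror.

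\section{Preliminaries}\label{sec:prelims}

\subsection{Conventions and notation}

Let $H$ be the adjoint group Langlands dual to the simply connected group $G$. Fix a maximal torus $T\subset H$, opposite Borel subgroups $B_\pm$ with unipotent radicals $U_\pm$, simple roots $\alpha_i$ and Chevalley generators $\mathsf e_i,\mathsf f_i$. Put $\xi_i(a)=\exp(a\,\mathsf e_i)$, and let $\psi:U_+\to\C$ be the additive character with $\psi(\xi_i(a))=a$ for all $i$. We write $\bar v$ for the standard lift to $H$ of a Weyl group element $v$.

Let $\kappa$ be the node defining $P$, and let $W_P$ be generated by the simple reflections $s_i$ with $i\ne\kappa$. We denote by $W^P$ the set of minimal length representatives of the cosets $vW_P$. If $w_0$ and $w_P$ are the longest elements of the Weyl group and of $W_P$, we set
\[
w^P=w_0w_P\qquad\text{and}\qquad w=(w^P)^{-1}=w_Pw_0 .
\]
For every $v\in W^P$ there is a factorization $w^P=v'v$ in which the lengths add. Any two reduced words for $w^P$ differ only by commutations \cite{Ste}. The heap of $w^P$ is the minuscule poset $\sP$, whose boxes are labeled by simple reflections.

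We write $m$ for the Fano index of $X$ and $\mu_M$ for the group of $M$th roots of unity. The values of $m$ and $\chi(X)$ are as follows, where $Q^d$ is the quadric of dimension $d\ge 3$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
X & \text{type of } H & m & \chi(X)\\\hline
\Gr(k,n) & A_{n-1} & n & \binom nk\\
\LG(N-1,2N-2) & B_{N-1} & N & 2^{N-1}\\
\OG(N+1,2N+2) & D_{N+1} & 2N & 2^N\\
Q^d,\ d \text{ odd} & C_{(d+1)/2} & d & d+1\\
Q^d,\ d \text{ even} & D_{(d+2)/2} & d & d+2\\
\text{Cayley plane} & E_6 & 12 & 27\\
\text{Freudenthal variety} & E_7 & 18 & 56
\end{array}
\end{equation}
For $N=2$ the two isotropic Grassmannians are projective spaces, so we always assume $N\ge3$. In the orthogonal case we take $\kappa=N+1$.

\subsection{The two Landau--Ginzburg models}

For $q\in\C^*$, let $t_q\in T$ be the element with $\alpha_\kappa(t_q)=q$ and $\alpha_i(t_q)=1$ for $i\ne\kappa$. With $\dot w=\bar w_P\bar w_0$, Rietsch's model is
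\[
Z_q=B_-\cap U_+t_q\dot w\,U_+,\qquad W_q(u_+t_q\dot w\,u)=-\psi(u_+)-\psi(u).
\]
The differential of $\psi$, extended by zero on the Lie algebra of $B_-$, corresponds under the Killing form to a principal nilpotent element $F=\sum_i c_i\mathsf f_i$ with all $c_i\neq0$.

\begin{thm}[{\cite[Theorem 4.1]{R08}}]\label{thm:rietsch}
The set $C_q$ of critical points of $W_q$ consists of the elements of $Z_q$ that centralize $F$. The Jacobi ring of $W_q$ is isomorphic to $qH^*(X)_q$.
\end{thm}

The second statement rests on Peterson's presentation of quantum cohomology, which is proved in all types in \cite{Chow}. Since $qH^*(X)_q$ is semisimple for cominuscule $X$ \cite{CMP}, we have $|C_q|=\chi(X)$.

Every $b\in Z_q$ has a unique decomposition
\begin{equation}\label{eq:decomp}
b=u_+t_q\dot w\,u\qquad\text{with } u_+\in U_+ \text{ and } u\in U_+\cap B_-w^PB_-.
\end{equation}
This is recorded in \cite[Section 2.2]{SW}; to pass from the conventions there to ours, multiply on the right by $\bar w_0$. The torus $Z_q^\circ$ consists of those $b$ for which
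\[
u\in\xi_{i_1}(\C^*)\cdots\xi_{i_\ell}(\C^*),
\]
where $w^P=s_{i_1}\cdots s_{i_\ell}$ is a reduced word. It does not depend on the word, and it has one coordinate $a_\sx$ for each box $\sx\in\sP$.

Let $\sI''$ be the largest order ideal of $\sP$ with exactly one box labeled $s_\kappa$. It has $m-1$ boxes. Let $\sI'=\sP\setminus\sI''$.

\begin{thm}[{\cite[Theorem 5.7]{Sp}, in the notation of \cite[Section 2.3]{SW}}]\label{thm:spacek}
The restriction of $W_q$ to $Z_q^\circ$ is
\[
f_X=\sum_{\sx\in\sP}a_\sx+q\sum_{\iota:\sI'\hookrightarrow\sP}\ \prod_{\sx\notin\iota(\sI')}a_\sx^{-1},
\]
where $\iota$ runs over the injections that preserve labels and order relations.
\end{thm}

\subsection{Schur polynomials and roots of unity}

Let $x=\{x_1,\dots,x_k\}$ be a set of distinct nonzero complex numbers, and write $\prod_i(1-x_iz)=\sum_jE_jz^j$. For $1\le a\le k$ and $t\ge1$, let $s_{a\times t}$ be the Schur polynomial of the rectangle with $a$ rows and $t$ columns. The dual Jacobi--Trudi identity and the bialternant formula give
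\begin{equation}\label{eq:schur}
s_{a\times t}(x)=\pm\det\bigl(E_{a+i-j}\bigr)_{1\le i,j\le t}=\pm\frac{\det\bigl(x_i^{\,j}\bigr)_{1\le i\le k,\ j\in S(a,t)}}{\prod_{i<j}(x_i-x_j)},
\end{equation}
where the set of exponents is a union of two intervals,
\[
S(a,t)=\{0,\dots,k-a-1\}\cup\{k-a+t,\dots,k+t-1\}.
\]
In particular, $s_{a\times1}(x)=\pm E_a$, and $s_{1\times t}(x)$ is the coefficient of $z^t$ in $\prod_i(1-x_iz)^{-1}$.

A vanishing sum is called \emph{minimal} if none of its proper nonempty subsums vanishes.

\begin{thm}[{\cite[Theorem 1]{Mann}}]\label{thm:mann}
Let $\sum_{i=1}^K\gamma_i\eta_i=0$ be a minimal vanishing sum, where the $\gamma_i$ are nonzero rational numbers and the $\eta_i$ are roots of unity. Then the order of each ratio $\eta_i/\eta_j$ divides the product of the primes $p\le K$.
\end{thm}

\section{Locating the critical points with generalized minors}\label{sec:minors}

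We first describe the torus directly in terms of $b$. The following lemma is the geometric content of the Chamber Ansatz \cite{BFZ}, and we include its short proof.

\begin{lem}\label{lem:chamber}
An element $b\in Z_q$ lies in $Z_q^\circ$ if and only if $\bar v\,b\in B_-U_+$ for all $v\in W^P$.
\end{lem}

\begin{proof}
By the Bruhat decomposition we can write $b=u_+t_q\dot wu$ with $u_+\in U_+\cap\dot wU_-\dot w^{-1}$ and $u\in U_+$. Then
\[
u=\bigl(\dot w^{-1}t_q^{-1}u_+^{-1}\dot w\bigr)\,\dot w^{-1}b\in B_-\dot w^{-1}b\subset B_-w^PB_-,
\]
so this is the decomposition \eqref{eq:decomp}, and $B_-u=B_-\dot w^{-1}b$.

Suppose that $b\in Z_q^\circ$, and let $w^P=v'v$ with lengths adding. Using a reduced word adapted to this factorization, we get $u=u'u''$ with $u'\in B_-v'B_-$ and $u''\in U_+\cap B_-vB_-$. Multiplication is a bijection from $B_-v'B_-\times^{B_-}B_-vB_-$ onto $B_-w^PB_-$. Since also $u\in B_-\bar v'\cdot\bar vb$, it follows that $\bar vb\in B_-u''\subset B_-U_+$.

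Conversely, fix a reduced word $w^P=s_{i_1}\cdots s_{i_\ell}$ and put $v_j=s_{i_j}\cdots s_{i_\ell}\in W^P$. By assumption $B_-\bar v_jb=B_-u_j$ for a unique $u_j\in U_+$, where $u_1=u$ and $u_{\ell+1}=1$. Then
\[
u_ju_{j+1}^{-1}\in U_+\cap B_-s_{i_j}B_-=\xi_{i_j}(\C^*),
\]
and multiplying these elements gives the required factorization of $u$.
\end{proof}

For the rest of this section, $X$ belongs to one of the first three families in \eqref{eq:table}.

\begin{df}\label{df:admissible}
For $X=\Gr(k,n)$, put $M=n$ and call every $k$-element subset of $\mu_M$ \emph{admissible}. For the isotropic Grassmannians, put $k=N$ and $M=2N$, and call a subset of $\mu_M$ \emph{admissible} if it contains exactly one element of each pair $\{\eta,-\eta\}$. An admissible set $x$ is \emph{visible} if $s_{a\times t}(x)\ne0$ for all $(a,t)$ in the range
\begin{equation}\label{eq:range}
\begin{array}{ll}
1\le a\le k,\ \ 1\le t\le n-k & \text{for } \Gr(k,n),\\
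1\le t<a\le N & \text{for } \LG(N-1,2N-2),\\
1\le t\le a\le N & \text{for } \OG(N+1,2N+2).
\end{array}
\end{equation}
\end{df}

The parametrization of the points of $C_q$ by roots of unity is due to Rietsch \cite{R01} for Grassmannians and to Cheong \cite{Che} in the isotropic cases. We derive it again below, because we need the matrices in order to apply Lemma \ref{lem:chamber}.

\begin{prop}\label{prop:proportion}
The ratio $\nu(X)/\chi(X)$ equals the proportion of admissible sets that are visible.
\end{prop}

\begin{proof}
Let $C$ be the union of the sets $C_q$, and let $b\in C$. As $b$ centralizes a principal nilpotent element in an adjoint group, it is unipotent. We may therefore regard it as a matrix in $\mathrm{SL}_n$, $\mathrm{SO}_{2N-1}$ or $\mathrm{SO}_{2N+2}$. Choose a weight basis $\epsilon_1,\epsilon_2,\dots$ of the defining representation in which $B_+$ is upper triangular, and regard Weyl group elements as permutations of its indices. Put $g_j=F^j\epsilon_1$. The condition $b\in B_+wB_+$ gives
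\begin{equation}\label{eq:firstcolumn}
b\,\epsilon_1\in B_+\epsilon_{w(1)}.
\end{equation}

\emph{Step 1: the shape of $b$.} We attach to $b$ a polynomial $E(z)=\sum_jE_jz^j$ of degree $k$ with $E_0=1$.

In type $A$, the vectors $g_0,\dots,g_{n-1}$ are nonzero multiples of the basis vectors. Since $b$ commutes with $F$, we have $b=E(F)$ for a polynomial $E$ of degree less than $n$, and similarly $b^{-1}=\widetilde E(F)$. We have $w(1)=k+1$ and $w^{-1}(1)=n-k+1$. By \eqref{eq:firstcolumn} and its analogue for $b^{-1}$, the degrees of $E$ and $\widetilde E$ are exactly $k$ and $n-k$. Hence $E(z)\widetilde E(z)=1-\gamma z^n$ for some $\gamma\neq0$.

In type $B$, the vectors $g_0,\dots,g_{2N-2}$ are again nonzero multiples of the basis vectors, and $b=E(F)$. Here $w(1)=N+1$, so $E$ has degree $N$. Orthogonality of $b$ says that $E(z)E(-z)\equiv1$ modulo $z^{2N-1}$. This product is even and has degree $2N$, so $E(z)E(-z)=1-\gamma z^{2N}$ with $\gamma\ne0$.

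In type $D$, the vector $g_j$ is a nonzero multiple of $\epsilon_{j+1}$ for $j<N$ and of $\epsilon_{j+2}$ for $N<j\le 2N$. In the middle we have $g_N=g'+g''$, where $g'$ and $g''$ are nonzero multiples of $\epsilon_{N+1}$ and $\epsilon_{N+2}$. The vector $g'-g''$ is orthogonal to all $g_j$ and is killed by $F$. Now $w(1)=N+2$, and vectors in $B_+\epsilon_{N+2}$ have no component along $\epsilon_{N+1}$. Thus \eqref{eq:firstcolumn} gives
\[
bg_0=\sum_{j<N}E_jg_j+2E_Ng''=E(F)g_0-E_N(g'-g'')
\]
for a polynomial $E$ of degree $N$. Applying $F^j$ yields $bg_j=E(F)g_j$ for $j\ge1$. The pairing $\langle g_j,g_0\rangle$ is nonzero only for $j=2N$. The equations $\langle bg_j,bg_0\rangle=\langle g_j,g_0\rangle$ for $j\ge1$ therefore say that $E(z)E(-z)\equiv1$ modulo $z^{2N}$. Once more $E(z)E(-z)=1-\gamma z^{2N}$ with $\gamma\ne0$.

In all three cases $E$ determines $b$. In type $D$ this holds because the $g_j$ span a nondegenerate hyperplane and $\det b=1$. Write $E(z)=\prod_i(1-x_iz)$ and $x(b)=\{x_1,\dots,x_k\}$. The identities above show that the $x_i$ are distinct $M$th roots of $\gamma$, and that $x(b)$ is admissible when $\gamma=1$.

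\emph{Step 2: the minors of $b$.} An element of the group lies in $B_-U_+$ if and only if its principal generalized minors are nonzero. Equivalently, its leading principal minors of size $i$ are nonzero, where $i\le n-1$, $i\le N-1$ and $i\le N$ in types $A$, $B$ and $D$ respectively. Here the last minor in type $B$ is the square of the spin minor, and in type $D$ it is the product of the two half-spin minors.

Up to sign, the $i$th leading minor of $\bar vb$ is the minor of $b$ with columns $1,\dots,i$ and rows $v^{-1}(1),\dots,v^{-1}(i)$. The elements $v\in W^P$ are those that are increasing on two blocks of indices, namely
\[
\begin{array}{lll}
\{1,\dots,k\}, & \{k+1,\dots,n\} & \text{in type } A,\\
\{1,\dots,N-1\}, & \{N+1,\dots,2N-1\} & \text{in type } B,\\
\{1,\dots,N+1\}, & \{N+2,\dots,2N+2\} & \text{in type } D.
\end{array}
\]
So the rows are the first $r$ indices of the first block and the first $t$ indices of the second, where $r+t=i$. Every pair $(r,t)$ that fits into the blocks and obeys the bound on $i$ occurs. In type $D$ the parity condition on $v$ is no restriction, because $i\le N$.

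The first $r$ rows of $b$ are lower unitriangular. By Step 1, the minor is therefore a nonzero multiple of the $t\times t$ Toeplitz determinant with diagonal entry $E_{k-r}$. In type $D$ with $r=0$, the first column of the submatrix is $(2E_N,0,\dots,0)$, which only contributes a factor $2$. The determinant is $1$ if $t=0$ or $r=k$. Otherwise it equals $\pm s_{a\times t}(x(b))$ with $a=k-r$, by \eqref{eq:schur}, and the pairs $(a,t)$ obtained are those in \eqref{eq:range}. By Lemma \ref{lem:chamber}, the critical point $b$ is visible exactly when these Schur polynomials are nonzero at $x(b)$.

\emph{Step 3: counting.} Let $\rho^\vee$ be the sum of the fundamental coweights of $H$. Conjugation by $\rho^\vee(\lambda)$ defines an action of $\C^*$ on $C$. It multiplies each $x_i$ by $\lambda^{-1}$, so it multiplies $\gamma$ by $\lambda^{-M}$ and preserves visibility. It multiplies $q$ by $\lambda^m$, because $\langle\alpha_\kappa,\rho^\vee+w_P\rho^\vee\rangle=m$.

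An orbit whose stabilizer has order $e$ thus contains $m/e$ points of each $C_q$ and $M/e$ points with $\gamma=1$. Consequently the set $\{b\in C:\gamma=1\}$ has $\chi(X)M/m$ elements, and the proportion of visible elements in it is $\nu(X)/\chi(X)$. By \eqref{eq:table}, the number $\chi(X)M/m$ is the number of admissible sets. So the injection $b\mapsto x(b)$ from this set to the admissible sets is a bijection, and Step 2 finishes the proof.
\end{proof}

\section{Vanishing and non-vanishing of Fourier minors}\label{sec:vanishing}

From now on $\zeta=e^{2\pi i/M}$, and we identify an admissible set $x=\{\zeta^y:y\in Y\}$ with $Y\subset\Z/M$. Our source of nonzero minors is the following extension of Chebotar\"ev's theorem to prime powers. It is known from \cite{ACM,OSW}, and we recall a proof.

\begin{lem}\label{lem:spark}
Let $M$ be a power of a prime $p$, and let $Y\subset\Z/M$ have $k$ elements. Suppose that for every divisor $p^j$ of $M$, the numbers of elements of $Y$ in any two residue classes modulo $p^j$ differ by at most one. Then $\det(\zeta^{ys})_{y\in Y,\,s\in S}\ne0$ for every $k$-element subset $S\subset\Z/M$.
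\end{lem}

\begin{proof}
Represent $Y$ by integers $0\le y_1<\dots<y_k<M$. Up to sign, the determinant is the Vandermonde determinant of the distinct numbers $\zeta^s$, $s\in S$, multiplied by the value at these numbers of the Schur polynomial $s_\lambda$ with parts $y_i-i+1$. The ring homomorphism $\Z[\zeta]\to\mathbb F_p$ with $\zeta\mapsto1$ sends this value to the reduction of
\[
s_\lambda(1,\dots,1)=\prod_{i<i'}\frac{y_{i'}-y_i}{i'-i}.
\]
The $p$-adic valuation of $\prod_{i<i'}(y_{i'}-y_i)$ is the sum over $j\ge1$ of the number of pairs in $Y$ that are congruent modulo $p^j$. By hypothesis, each of these numbers is the same for $Y$ as for $\{1,\dots,k\}$. Hence $s_\lambda(1,\dots,1)$ is prime to $p$.
\end{proof}

\begin{cor}\label{cor:allvisible}
If $n$ is prime, or if $N$ is a power of two, then every admissible set is visible.
\end{cor}

\begin{proof}
For $M$ prime, the hypothesis of Lemma \ref{lem:spark} holds for every subset. In the isotropic cases an admissible $Y\subset\Z/2N$ is a complete system of residues modulo $N$, so it satisfies the hypothesis when $N$ is a power of two. For $(a,t)$ in the range \eqref{eq:range} we have $S(a,t)\subset\{0,\dots,M-1\}$, and \eqref{eq:schur} gives the claim.
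\end{proof}

We now show that the remaining spaces in these families have hidden critical points.

\begin{prop}\label{prop:hidden}
If $n$ is composite and $2\le k\le n/2$, or if $N$ is not a power of two, then some admissible set is not visible.
\end{prop}

\begin{proof}
We write $E(z)=\prod_i(1-x_iz)$ throughout. Let $n$ be composite and let $p$ be its smallest prime factor.

First suppose that $k\le d$, where $d=n/p$. Take $x\subset\mu_d$. Then $1/E(z)=A(z)/(1-z^d)$ for a polynomial $A$ of degree $d-k\le d-2$, and hence $s_{1\times(d-1)}(x)=0$. This rectangle is in the range \eqref{eq:range}, because $1\le d-1\le n-k$.

Now suppose that $n/p<k\le n/2$. Then $p\ge3$ and $p<k\le n-k$. Write $k=pj+r$ with $0\le r<p$. Let $x$ consist of $j$ cosets of $\mu_p$ together with $r$ elements of one more coset. If $r\le p-2$, then $E(z)$ is a polynomial in $z^p$ times a polynomial of degree $r$, so $s_{(p-1)\times1}(x)=0$. If $r=p-1$, then $1/E(z)$ is a power series in $z^p$ times a linear polynomial, so $s_{1\times(p-1)}(x)=0$.

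Finally, let $p$ be an odd prime dividing $N$. Multiplication by $-1$ acts freely on the cosets of $\mu_p$ in $\mu_{2N}$, so some admissible set $x$ is a union of such cosets. Then $E(z)$ is a polynomial in $z^p$, and $s_{2\times1}(x)=0$. This rectangle is in the range \eqref{eq:range} for both isotropic Grassmannians.
\end{proof}

The next observation produces many more hidden points.

\begin{lem}\label{lem:pairs}
Suppose that $S(a,t)$ contains $d$ disjoint pairs of the form $\{j,j+c\}$, all with the same $c$. If $x_i^{\,c}$ takes a common value $\eta$ for more than $k-d$ indices $i$, then $s_{a\times t}(x)=0$.
\end{lem}

\begin{proof}
In the matrix $(x_i^{\,j})$ of \eqref{eq:schur}, subtract $\eta$ times column $j$ from column $j+c$, for each of the pairs. The resulting $d$ columns are supported on a common set of fewer than $d$ rows, so they are linearly dependent.
\end{proof}

\begin{cor}\label{cor:balanced}
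For $\Gr(k,n)$ with $k\ge2$, every visible set is balanced. For the isotropic Grassmannians with $N$ odd, a visible set contains either $(N-1)/2$ or $(N+1)/2$ elements of $\mu_N$.
\end{cor}

\begin{proof}
Suppose that more than $\lceil k/2\rceil$ elements of $Y\subset\Z/n$ are congruent modulo a prime $p\mid n$, and put $c=n/p$. Then $x_i^{\,c}$ is constant on these elements. A residue class has $c$ elements, so $\lceil k/2\rceil<c\le n/2$. It follows that $a=\lfloor k/2\rfloor$ and $t=c-\lceil k/2\rceil$ lie in the range \eqref{eq:range}. The set $S(a,t)$ contains the pairs $\{j,j+c\}$ for $0\le j<a$, and Lemma \ref{lem:pairs} shows that $Y$ is not visible.

In the isotropic cases, take $a=(N+1)/2$ and $t=(N-1)/2$. Then
\[
S(a,t)=\{0,\dots,t-1\}\cup\{N-1,\dots,N+t-1\}
\]
contains the pairs $\{j,j+N\}$ for $0\le j<t$. By Lemma \ref{lem:pairs}, on a visible set $x_i^N$ takes each of the values $\pm1$ at most $(N+1)/2$ times.
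\end{proof}

In ranks two and three the converse holds without exception.

\begin{prop}\label{prop:small}
For $k\in\{2,3\}$, every balanced subset of $\Z/n$ is visible.
\end{prop}

\begin{proof}
Suppose that $s_{a\times t}(x)=0$ for some $(a,t)$ in the range \eqref{eq:range}. We claim that $x_i^{\,c}$ is independent of $i$ for some $c\not\equiv0$ modulo $n$. Then all elements of $Y$ are congruent modulo $n/\gcd(n,c)>1$, so $Y$ is not balanced.

For $k=2$ the claim is immediate from \eqref{eq:schur}. For $k=3$, a translate of $S(a,t)$ in $\Z/n$ has the form $\{0,1,c\}$ with $c\not\equiv0,1$. Since the columns with exponents $0$ and $1$ are independent, there are constants $A,B$ with $x_i^{\,c}=A+Bx_i$ for $i=1,2,3$. Thus $|A+Bz|=1$ at three points $z$ of the unit circle. If $AB\ne0$, this equation has at most two solutions there. So $B=0$ or $A=0$, and accordingly $x_i^{\,c}$ or $x_i^{\,c-1}$ is constant.
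\end{proof}

\section{Using Mann's theorem to control the remaining hidden points}\label{sec:mann}

In this section $X=\Gr(k,n)$ with $k\ge3$ fixed. We work with ordered tuples $y=(y_1,\dots,y_k)\in(\Z/n)^k$, and put $x_i=\zeta^{y_i}$. Balanced tuples are defined in the same way as balanced sets. Let $R$ be the product of the primes $p\le k!$.

\begin{df}
The tuple $y$ is \emph{generic} if $R\,Q(y)\not\equiv0$ modulo $n$ for every nonzero homogeneous polynomial $Q\in\Z[Y_1,\dots,Y_k]$ of degree one or two whose coefficients have absolute value at most $4k$.
\end{df}

This is a finite list of conditions, and the polynomials in it do not depend on $n$. In particular, the entries of a generic tuple are distinct.

\begin{lem}\label{lem:generic}
The proportion of tuples that are not generic is $O_{k,\varepsilon}(n^{-1/2+\varepsilon})$.
\end{lem}

\begin{proof}
It suffices to treat one polynomial $Q$. Choose a primitive integer vector at which $Q$ does not vanish, and extend it to a basis of $\Z^k$. In the new coordinates, the coefficient $A$ of $Y_1^{\deg Q}$ in $RQ$ is a nonzero integer independent of $n$. Fix all coordinates but the first.

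If $Q$ is linear, there are at most $|A|$ solutions $y_1$. If $Q$ is quadratic, the congruence $Ay_1^2+By_1+C\equiv0$ implies
\[
(2Ay_1+B)^2\equiv B^2-4AC\pmod n.
\]
A residue has at most $2p^{e/2}$ square roots modulo an odd prime power $p^e$, and at most $4\cdot2^{e/2}$ modulo $2^e$. If $n$ has $\omega(n)$ distinct prime factors, there are thus at most $2|A|\cdot2^{\omega(n)+1}\sqrt n$ solutions $y_1$. The lemma follows from $2^{\omega(n)}=O_\varepsilon(n^\varepsilon)$.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{thm:generic}
Every generic balanced tuple is visible.
\end{thm}

\begin{proof}
Let $y$ be generic, and suppose that $s_{a\times t}(x)=0$ for some $(a,t)$ in the range \eqref{eq:range}. We show that $y$ is not balanced. We have $a<k$, since $s_{k\times t}$ is a monomial.

Put $r=k-a$ and $c=r+t$. We index the columns of the determinant in \eqref{eq:schur} by the pairs $(j,0)$ with $0\le j<r$ and $(j,1)$ with $0\le j<a$. The column $(j,\delta)$ has exponent $j+\delta c$, and these $k$ exponents are distinct modulo $n$. For a bijection $\sigma:i\mapsto(j_i,\delta_i)$ from rows to columns, define the linear forms
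\[
L_\sigma=\sum_ij_iY_i\qquad\text{and}\qquad D_\sigma=\sum_i\delta_iY_i .
\]
Together they determine $\sigma$. The vanishing of the determinant reads
\begin{equation}\label{eq:sum}
\sum_\sigma\operatorname{sgn}(\sigma)\,\zeta^{L_\sigma(y)+cD_\sigma(y)}=0.
\end{equation}
Partition the $k!$ terms of \eqref{eq:sum} into minimal vanishing subsums. Call two distinct bijections \emph{related} if their terms lie in the same subsum. Every bijection is related to at least one other. For a related pair $(\sigma,\tau)$, put $L=L_\sigma-L_\tau$ and $D=D_\sigma-D_\tau$. By Theorem \ref{thm:mann},
\begin{equation}\label{eq:relation}
R\,\bigl(L(y)+c\,D(y)\bigr)\equiv0\pmod n.
\end{equation}

\emph{Step 1: the rational function $-L/D$ is the same for all related pairs.} If $D$ were the zero form, then $L$ would be nonzero, and \eqref{eq:relation} would contradict genericity. So $D\ne0$. Let $L',D'$ belong to a second related pair. Eliminating $c$ from the two congruences \eqref{eq:relation} gives
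\[
R\,(LD'-L'D)(y)\equiv0\pmod n.
\]
The coefficients of $D,D'$ lie in $\{0,\pm1\}$, and those of $L,L'$ have absolute value less than $k$. The coefficients of $LD'-L'D$ are therefore bounded by $4k$, and genericity forces $LD'=L'D$. We denote the common value of $-L/D$ by $\varrho$.

\emph{Step 2: $\varrho$ is an integer.} Suppose that $\varrho$ is not constant, and fix a related pair with forms $L,D$. Then $D$ does not divide $L$, so $LD'=L'D$ implies $D'=\pm D$ for every related pair. The coefficients of $D$ sum to zero, so there are indices $i,i'$ at which they are $1$ and $-1$.

Any bijection $\sigma$ has a partner $\tau$, and $D_\sigma-D_\tau=\pm D$. As $D_\sigma$ and $D_\tau$ have coefficients in $\{0,1\}$, it follows that $\delta_i\ne\delta_{i'}$ for $\sigma$. But $k\ge3$, so one of the two groups of columns has at least two elements, and some bijection sends both $i$ and $i'$ into that group. This contradiction shows that $\varrho$ is constant. It is an integer because $L=-\varrho D$ and $D$ has a coefficient equal to $1$.

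\emph{Step 3: a polynomial identity.} By Step 2, the linear form $L_\sigma+\varrho D_\sigma$ is the same for all terms of one minimal subsum. Put $\eta_i=x_i^{\,c-\varrho}$, and consider the Laurent polynomial
\[
\Theta(T_1,\dots,T_k)=\det\bigl(\eta_i^{\,\delta}\,T_i^{\,j+\delta\varrho}\bigr)_{i,\,(j,\delta)} .
\]
Setting $T_i=x_i$ turns its expansion, term by term, into \eqref{eq:sum}. The terms belonging to one minimal subsum are multiples of a single monomial in the $T_i$, and they add up to zero at $T=x$. Hence they add up to zero identically, and $\Theta=0$.

Let $d$ be the number of integers common to the intervals $\{0,\dots,r-1\}$ and $\{\varrho,\dots,\varrho+a-1\}$. Related bijections are distinct and give the same monomial, so $d\ge1$. In other words, $j=j'+\varrho$ for some columns $(j,0)$ and $(j',1)$. Since $j\not\equiv j'+c$ modulo $n$, we conclude that
\begin{equation}\label{eq:cnotrho}
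c\not\equiv\varrho\pmod n.
\end{equation}
We also have $d\le\min(r,a)\le\lfloor k/2\rfloor$.

\emph{Step 4: many of the $\eta_i$ coincide.} Suppose that no value is taken by more than $\lceil k/2\rceil$ of the $\eta_i$. Renumber the rows so that equal values are consecutive. Then $\eta_i\ne\eta_{i+\lceil k/2\rceil}$ for $1\le i\le\lfloor k/2\rfloor$.

Assign the $d$ exponents common to both intervals to the pairs of rows $\{i,i+\lceil k/2\rceil\}$ with $1\le i\le d$. Assign each of the other $k-2d$ exponents to one of the remaining rows. The coefficient in $\Theta$ of the resulting monomial is a root of unity times
\[
\prod_{i=1}^d\bigl(\eta_i-\eta_{i+\lceil k/2\rceil}\bigr).
\]
This is nonzero, contradicting Step 3.

Thus $(c-\varrho)y_i$ has the same residue modulo $n$ for more than $\lceil k/2\rceil$ indices $i$. These $y_i$ are congruent modulo $n/\gcd(n,c-\varrho)$, which exceeds $1$ by \eqref{eq:cnotrho}. They are then congruent modulo a prime factor of $n$, so $y$ is not balanced.
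\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (v) is proved in Appendix \ref{app:exc}. For the other parts we use Proposition \ref{prop:proportion} to pass from critical points to admissible sets.

For (i), part (v) and \eqref{eq:table} show that $\nu(X)<\chi(X)$ for quadrics of dimension at least three and for the two exceptional spaces. For Grassmannians we may assume $k\le n/2$, by the symmetry of the Dynkin diagram. If $k=1$, every rectangular Schur polynomial is a monomial, so nothing is hidden. All remaining cases are decided by Corollary \ref{cor:allvisible} and Proposition \ref{prop:hidden}.

For (iii), Corollary \ref{cor:balanced} and Proposition \ref{prop:small} show that a set of two or three residues is visible exactly when its differences generate $\Z/n$. There are $n\varphi(n)$ ordered pairs with this property. There are $nJ_2(n)$ ordered triples with this property, of which $3n\varphi(n)$ have a repeated entry. Dividing by $2$ and by $6$ gives the stated formulas.

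For (ii), the case $k=2$ follows from (iii), so let $k\ge3$. Choose $y\in(\Z/n)^k$ uniformly at random. Its reductions modulo the distinct primes $p\mid n$ are independent and uniform. At most one class modulo $p$ can contain more than $\lceil k/2\rceil$ entries, so the probability that none does is the number $\beta_k(p)$ in \eqref{eq:beta}. Hence $y$ is balanced with probability $\prod_{p\mid n}\beta_k(p)$. By Corollary \ref{cor:balanced} and Theorem \ref{thm:generic}, a generic tuple is visible if and only if it is balanced. Lemma \ref{lem:generic} now gives
\[
\frac{k!\,\nu(\Gr(k,n))}{n^k}=\prod_{p\mid n}\beta_k(p)+O_{k,\varepsilon}\bigl(n^{-1/2+\varepsilon}\bigr).
\]
The claim follows because $k!\binom nk=n^k\bigl(1+O_k(1/n)\bigr)$.

For (iv), let $n$ be even. By Corollary \ref{cor:balanced}, a visible set has $\lfloor k/2\rfloor$ elements of one parity and $\lceil k/2\rceil$ of the other, which gives the first bound. If $N$ is odd, each pair $\{\eta,-\eta\}\subset\mu_{2N}$ has exactly one element in $\mu_N$. So $\binom Nj$ of the $2^N$ admissible sets contain exactly $j$ elements of $\mu_N$, and Corollary \ref{cor:balanced} gives the second bound. The orders of magnitude follow from Stirling's formula.
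\end{proof}

\appendix

\section{Quadrics and the exceptional spaces}\label{app:exc}

We prove Theorem \ref{thm:main}(v); for quadrics, compare \cite{PRW}. The two sums in Theorem \ref{thm:spacek} are homogeneous of degrees $1$ and $1-m$. Rescaling the variables therefore reduces us to $q=1$. For the same reason, multiplying all variables by an $m$th root of unity permutes the critical points of $f_X$, and this action of $\mu_m$ is free. So $m$ divides $\nu(X)$. Since $\nu(X)\le\chi(X)$, the table \eqref{eq:table} gives the upper bounds $d$, $24$ and $54$.

Next we show that $f_X$ has a positive critical point. No box of $\sP$ lies in the image of every embedding $\sI'\hookrightarrow\sP$, as one sees from the diagrams in \cite[Section 2.3]{SW}:
\begin{itemize}
\item For a quadric, $\sI'$ is a single box, and its label occurs twice in $\sP$.
\item For the Cayley plane, $\sI'$ is a chain of five boxes. It embeds both as the first row and as the last row of $\sP$.
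\item For the Freudenthal variety, $\sP$ has three boxes $\sx_1<\sx_2<\sx_3$ labeled $s_7$. Both intervals $[\sx_1,\sx_2]$ and $[\sx_2,\sx_3]$ are copies of $\sI'$. Replacing $\sx_2$ by $\sx_3$ in the first interval gives a third embedding, which avoids $\sx_2$.
\end{itemize}
On a set $\{f_X\le K\}$ in the positive orthant, the linear terms bound each variable from above. Each variable also occurs in the denominator of some quantum term, which then bounds it away from zero. So $f_X$ attains a positive minimum. For a quadric this already proves $\nu(X)=d$.

For the two exceptional spaces, the mirror isomorphism identifies $W_q$ with $c_1(X)$, which is $m$ times the hyperplane class \cite{LT}. The nonzero eigenvalues $\sigma$ of the hyperplane class at $q=1$ satisfy, by the computations in \cite{CMP},
\[
\sigma^{24}-270\,\sigma^{12}-27=0\qquad\text{and}\qquad \sigma^{54}-29496\,\sigma^{36}+401808\,\sigma^{18}-64=0
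\]
respectively. As polynomials in $\sigma^m$, these have degrees two and three and no rational roots, so they are irreducible over $\mathbb Q$. The set of critical values of $f_X$ is stable under $\mu_m$. It is also stable under Galois conjugation, because $f_X$ has integer coefficients. As it contains a nonzero element, it contains at least $2\cdot12=24$ elements in the first case and $3\cdot18=54$ in the second. This matches the upper bounds.

\section{Relation to the Eguchi--Hori--Xiong mirror}\label{app:EHX}

The Eguchi--Hori--Xiong mirror of $\Gr(k,n)$ is the Laurent polynomial
\[
f_{\mathrm{EHX}}=z_{1,1}+\sum_{i<k,\ j}\frac{z_{i+1,j}}{z_{i,j}}+\sum_{i,\ j<n-k}\frac{z_{i,j+1}}{z_{i,j}}+\frac q{z_{k,n-k}}
\]
in variables $z_{i,j}$ with $1\le i\le k$ and $1\le j\le n-k$. In general it has a different number of terms from $f_X$, so we explain why the two have equally many critical points.

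Marsh and Rietsch \cite{MR} express $W_q$ in Pl\"ucker coordinates $p_\lambda$, and identify $f_{\mathrm{EHX}}$ with its restriction to the torus on which $p_\lambda\ne0$ for all rectangles $\lambda$ in the $k\times(n-k)$ box. At the critical points of their model one has $p_\lambda/p_\varnothing=s_\lambda(x)$, where $x$ runs over the $k$-element sets of $n$th roots of $(-1)^{k-1}q$; see \cite{MR,Cas,CK}. Dividing by one of these roots turns the sets $x$ into the admissible sets of Definition \ref{df:admissible}, and does not affect the vanishing of Schur polynomials. The critical points of $f_{\mathrm{EHX}}$ thus correspond bijectively to the visible admissible sets. By Proposition \ref{prop:proportion} there are $\nu(\Gr(k,n))$ of them, so every statement about Grassmannians in Theorem \ref{thm:main} holds for $f_{\mathrm{EHX}}$ as well.

\end{document}
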